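\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Map}{\operatorname{Map}}

\title{Stable homology of spaces of superminimal surfaces in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a homological h-principle for full superminimal maps from a compact Riemann surface of any genus to $S^{2n}$, for superminimal immersions, and more generally for maps avoiding any algebraic set of jets of codimension at least two. It holds with integer coefficients, in a range of degrees that grows linearly with the area. The proof combines Vassiliev's method with a Lefschetz theorem for the equations satisfied at the poles of the twistor lift.
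\end{abstract}

\section{Introduction}
Our goal is to determine the homology of spaces of superminimal surfaces of large area in the round sphere $S^{2n}$, $n\geq2$. Throughout, $C$ is a compact connected Riemann surface of genus $g$.

A harmonic map $\varphi:C\to S^{2n}\subset\R^{2n+1}$ is \emph{superminimal} if its derivatives $\partial^j\varphi/\partial t^j$, $j\geq1$, in a holomorphic coordinate $t$ are isotropic vectors. It is \emph{full} if its image spans $\R^{2n+1}$. Such maps are branched minimal immersions, and for $g=0$ every harmonic map is superminimal.

The \emph{twistor space} $Z=SO(2n+1)/U(n)$ is the variety of isotropic $n$-planes $P\subset\C^{2n+1}$. It has a projection $\pi:Z\to S^{2n}$ and a holomorphic distribution $\mathcal H_P=\operatorname{Hom}(P,P^\perp/P)$ of rank $n$. A holomorphic curve in $Z$ is \emph{horizontal} if it is tangent to $\mathcal H$, and \emph{full} if its planes have no common non-zero vector. We denote by $\M_d$ the variety of full horizontal maps $f:C\to Z$ of degree $d$. By the work of Calabi, Barbosa and Bryant \cite{Cal,Bar,Bry}, the full superminimal maps of area $4\pi d$ are the maps $\pm\pi\circ f$ with $f\in\M_d$, and they form two disjoint copies of $\M_d$. For $n=2$ we have $Z=\PP^3$, and horizontal curves are Legendrian curves.

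For $g=0$, the space of all harmonic maps of given area, full or not, is connected \cite{Loo,GO,Kot}, and its fundamental group was studied in \cite{FGKO}. Fern\'andez \cite{Fer12} proved that $\M_d$ has dimension $2d+n^2$. In arbitrary genus, existence is due to Bryant \cite{Bry} and Hano \cite{Han}. The moduli spaces were studied by Chi and Mo \cite{CM} and by Fern\'andez \cite{Fer03}, and Caniato \cite{Can} recently constructed families of large dimension. Alarc\'on, Forstneri\v c and L\'arusson \cite{AFL} proved that Legendrian immersions of an open Riemann surface in $\PP^3$ form a connected space. For a compact surface they left open whether the degree is the only invariant of a component.

On the other hand, the space of \emph{all} holomorphic maps from $C$ to a flag manifold has the homology of the space of continuous maps, in a range that grows with the degree. This is Segal's theorem \cite{Seg}, extended in \cite{BHMM,Hur}. Horizontal curves form a subvariety of codimension about $(2n-2)d$, so these results do not apply to them. We have not found in the literature any result on their homology in degrees above one. We prove the analogue of Segal's theorem in every genus, and with arbitrary restrictions on the singularities.

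Fix $r\geq1$ and let $J\to C$ be the bundle of $r$-jets of horizontal germs. Let $\Gamma_d$ be the space of continuous sections of $J$ whose underlying map $C\to Z$ has degree $d$. For $\Sigma\subset J$, let $\Gamma_d^\Sigma$ be the space of sections that avoid $\Sigma$, and $\M_d^\Sigma$ the space of curves whose jets avoid $\Sigma$.

\begin{teo}\label{main}
There is a constant $c=c(n,r)$ with the following property. Let $\Sigma\subset J$ be a closed algebraic subset of codimension at least two in every fibre of $J\to C$. If $m\geq1$ and $d\geq c(g+m)$, then the jet map induces isomorphisms
$$H_i(\M_d^\Sigma;\Z)\xrightarrow{\ \sim\ }H_i(\Gamma_d^\Sigma;\Z),\qquad i\leq m.$$
\end{teo}

The two simplest choices of $\Sigma$ give the following, with $c=c(n,1)$.

\begin{cor}\label{segal}
If $m\geq1$ and $d\geq c(g+m)$, the inclusion of $\M_d$ in the space $\Map_d(C,Z)$ of continuous maps of degree $d$ is an isomorphism on integral homology in degrees at most $m$.
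\end{cor}

\begin{cor}\label{imm}
Let $\mathcal I_d\subset\M_d$ be the subspace of immersions, which corresponds to the unbranched superminimal surfaces. If $d\geq c(g+1)$, then $\mathcal I_d$ is non-empty and connected. If moreover $n=2$, then
$$H_1(\mathcal I_d;\Z)=\begin{cases}\Z/(4d-4),&g=0;\\ \Z^{2g}\oplus\Z/4,&g\geq1.\end{cases}$$
\end{cor}

A Legendrian curve in $\PP^3$ that is not full covers a line, so it is not immersed when $d\geq2$. Hence Corollary \ref{imm} shows that, in large degree, the degree is the only invariant of a component in the situation of \cite{AFL}. We make no claim about homotopy groups, and we do not optimize $c$.

The proof uses Vassiliev's simplicial resolution of discriminants \cite{Vas}, truncated as by Mostovoy \cite{Mos}; see \cite{Aum,DT} for related applications. The method is usually applied in a vector space. Here we apply it in $\M_d$ itself, after showing that jets at finitely many points vary freely outside a subset of large codimension. It reduces the theorem to curves with only simple poles. As in \cite{BHMM}, we compare these with labelled configurations of poles. Our labels satisfy about $(n-1)d$ non-linear equations, and a Lefschetz theorem in the spirit of \cite{FL} shows that these equations do not affect homology in low degrees.

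Section 2 contains coordinates on $Z$ and the general results that we need. Section 3 gives our version of Vassiliev's method, and Section 4 proves the results above. The main dimension estimate is proved in Appendix A.

\section{Preliminaries}
The constants implied by $O(\cdot)$ depend only on $n$ and $r$, and $d\gg a$ means that $d$ exceeds such a constant times $a$. We always assume $d>2g-2$, and we drop $d$ from the notation $\M_d$, $\Gamma_d$. Varieties are reduced, and dimensions are complex unless stated otherwise.

Homology has coefficients in an arbitrary field $\F$. We call a map \emph{$p$-connected} if it is bijective on $H_i$ for $i<p$ and surjective on $H_p$. Every map is $(-1)$-connected.

The twistor correspondence is a homeomorphism for the $C^\infty$ topology. Indeed, at a general point $f$ is the span of the first $n$ holomorphic derivatives of $\varphi$. Moreover, holomorphic maps of degree $d$ that converge on an open set to a map of degree $d$ converge everywhere, since no degree is left for bubbles.

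\subsection{Coordinates on the twistor space}
We use coordinates of the kind introduced in \cite{Fer03,Fer12}. Write $\C^{2n+1}=\C^n\oplus\C\oplus\C^n$, with the quadratic form $(p,u,q)\mapsto2p\cdot q+u^2$, and let $P_\infty$ be the last summand. The planes meeting $P_\infty$ non-trivially form the irreducible Schubert divisor $D$. The degree of a curve is its intersection number with $D$, and the Pl\"ucker coordinate $\det p$ has divisor $2D$.

A plane in the big cell $N=Z\setminus D$ has a unique basis
$$s_\mu=(e_\mu,\ \alpha_\mu,\ -w_{\mu1},\dots,-w_{\mu n}),\qquad w_{\mu\nu}+w_{\nu\mu}=\alpha_\mu\alpha_\nu .$$
Thus $\alpha\in\C^n$ and the skew matrix $\tau=w-w^T$ are coordinates on $N$. Horizontality means $\langle ds_\mu,s_\nu\rangle=0$, that is $dw_{\mu\nu}=\alpha_\nu\,d\alpha_\mu$. Equivalently,
\begin{equation}\label{hor}
d\tau=\theta(\alpha),\qquad \theta(\alpha)_{\mu\nu}:=\alpha_\nu\,d\alpha_\mu-\alpha_\mu\,d\alpha_\nu .
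\end{equation}
In that case $ds_\mu=(0,1,-\alpha)\,d\alpha_\mu$. So a horizontal curve not contained in $D$ is full if and only if the forms $d\alpha_\mu$ are linearly independent.

A horizontal jet based in $N$ is given by an arbitrary jet of $\alpha$ and an arbitrary value of $\tau$. By homogeneity under $SO(2n+1,\C)$, the map $J\to C\times Z$ is a tower of affine bundles.

\begin{lem}\label{poles}
Let $f$ be a horizontal germ at $t=0$, not contained in $D$. Then $f(0)\in D$ if and only if $\alpha$ has a pole, and the intersection is transverse if and only if the pole is simple. A germ $\alpha=a/t+a_0+bt+\cdots$ with $a\neq0$ comes from a horizontal germ if and only if $b\in\C a$.
\end{lem}
\begin{proof}
After a linear change, $\alpha_1,\dots,\alpha_\rho$ have poles of orders $k_1>\dots>k_\rho>0$ and the other components are holomorphic. Put $k_\mu=0$ for $\mu>\rho$. Then $w_{\mu\nu}$ has a pole of order at most $k_\mu+k_\nu$, so every minor of $(\alpha\,|\,w)$ has a pole of order at most $2\sum k_\mu$. This order is attained by $\det(w_{\mu\nu})_{\mu,\nu\leq\rho}$, whose leading coefficient is a non-zero multiple of the Cauchy determinant $\det(1/(k_\mu+k_\nu))$. Up to sign, the minors are the Pl\"ucker coordinates divided by $\det p$. Hence $f$ meets $D$ with multiplicity $\sum k_\mu$. Finally, the residue of $\theta(\alpha)_{\mu\nu}$ is $2(a_\nu b_\mu-a_\mu b_\nu)$.
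\end{proof}

Among the jets based at points of $D$, let $\mathcal D$ be the set of those that are transverse to $D$, and $\Sigma_D$ the closed set of the others. We abbreviate the superscript $\Sigma_D$ to $D$. Thus $\M^D$ consists of the curves for which $\alpha$ has $d$ simple poles. Let $\Lambda\to C$ be the bundle with fibres $(\C^n\otimes T_zC)\setminus0$.

\begin{lem}\label{labels}
The set $\Sigma_D$ has codimension at least two in every fibre of $J$. The residue $a\otimes\partial_t$ defines a fibrewise homotopy equivalence $\mathcal D\to\Lambda$.
\end{lem}
\begin{proof}
The jets based on $D$ form an irreducible divisor in each fibre, and some are transverse by Lemma \ref{poles}. This proves the first claim.

Take a transverse germ, and assume after a linear change that $a=e_1$. For $\nu>1$ the form $d\alpha_\nu$ vanishes at $0$, so $s_\nu$ is holomorphic. Moreover $t^2s_1$ tends to $(0,0,-e_1/2)$. Thus $f(0)\cap P_\infty=\C a$.

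The planes meeting $P_\infty$ exactly in a line form a dense open subset $D^\circ\subset D$. It is one orbit of the stabilizer of $P_\infty$, and a bundle of affine spaces over $\PP^{n-1}$. At each of its points, the transverse horizontal vectors form the complement of a hyperplane. By Lemma \ref{poles}, the rational function $\alpha$ on $Z$ has a simple pole along $D$. If $\delta$ is a local equation of $D$, then
$$a=(\delta\alpha)(f(0))/(\delta\circ f)'(0).$$
So the residue depends continuously on the $1$-jet. Over a point of $\PP^{n-1}$ the source and target are both homotopy circles, and the map has degree $\pm1$.
\end{proof}

\subsection{Configuration spaces}
Let $C^\circ$ be the complement of a non-empty finite subset of $C$. We write $B(C^\circ,d)$ for the space of unordered configurations of $d$ distinct points, and $B(C^\circ,d;E)$ when the points carry labels in a fibre bundle $E\to C^\circ$.

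Let $\operatorname{Th}(E)$ be the bundle with fibres $S^{T_zC}\wedge(E_z)_+$, where $S^{T_zC}$ is the one-point compactification of $T_zC$. Collapsing the complement of small discs around the points of a configuration defines the \emph{scanning map} to the compactly supported sections of $\operatorname{Th}(E)$ of degree $d$. The following is due to McDuff \cite{McD} and Segal \cite{Seg}; see \cite{RW,CP} for the version with labels.

\begin{teo}\label{scan}
If $E$ has connected fibres, the scanning map on $B(C^\circ,d;E)$ is a homology isomorphism in degrees at most $d/2-1$.
\end{teo}

\subsection{Two homological lemmas}
We use the following facts on the perverse t-structure \cite{BBD}.
\begin{itemize}
\item[(P1)] If $Y$ is smooth, $\F_Y[\dim Y]$ is perverse, and so is its direct image under a proper semismall map.
\item[(P2)] The functors $Rj_*$ for an open embedding and $i^!$ for a closed embedding preserve ${}^pD^{\geq0}$. Restriction to a subset defined locally by $q$ equations sends ${}^pD^{\geq0}$ to ${}^pD^{\geq-q}$.
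\item[(P3)] If $\K\in{}^pD^{\geq0}(Y)$, then $H^i(Y;\K)=0$ for $i<-\dim Y$. If $Y$ is affine, also $H^i_c(Y;\K)=0$ for $i<0$.
\end{itemize}
We say that $X$ has \emph{virtual dimension} $e$ if it is locally the zero set of $q$ holomorphic functions on a manifold of dimension at least $e+q$. Then $\F_X[e]\in{}^pD^{\geq0}$. Applying (P2) and (P3) to a closed subset gives the first lemma.

\begin{lem}\label{remove}
If $X$ has virtual dimension $e$ and $\mathcal B\subset X$ is a closed subvariety of dimension less than $e-p$, then $X\setminus\mathcal B\to X$ is $p$-connected.
\end{lem}

For a complex of sheaves $\K$ on an oriented real manifold $X$, put
$$H_p(X;\K)=H_c^{\dim_\R X-p}(X;\K).$$
For a closed set $\Delta$, duality gives $H_p(X;\F_\Delta)=H_p(X,X\setminus\Delta)$. A map $h:X'\to X$ of oriented manifolds induces $H_p(X';h^*\K)\to H_p(X;\K)$, through the trace $Rh_!h^!\F\to\F$.

\begin{lem}\label{fibres}
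Let $X'\xrightarrow{h}X\xrightarrow{q}Y$ be maps of oriented manifolds such that $q$ and $qh$ are submersions, with $Y$ semialgebraic. Let $\K$ be the extension by zero of a local system on a locally closed semialgebraic set $S\subset Y$ of real codimension at least $a$. If $h$ is $p$-connected on every fibre over $S$, then
$$H_\bullet(X';h^*q^*\K)\to H_\bullet(X;q^*\K)$$
is $(p+a)$-connected. The same holds when $X$ is replaced by a sequence $X_1\to X_2\to\cdots$ over $Y$, and homology by its direct limit.
\end{lem}
\begin{proof}
Shift $Rq_!\F$ by the real dimension of the fibres. By base change and duality, its stalk cohomology in degree $-i$ is $H_i$ of the fibre. Do the same for $qh$. Over $S$, the cone of the trace map between these two complexes lives in degrees at most $-p-1$. After tensoring with $\K$, its compactly supported cohomology vanishes above degree $\dim_\R Y-a-p-1$. The projection formula gives the claim. Stalks and compactly supported cohomology commute with direct limits.
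\end{proof}

\section{Vassiliev's method}
Let $x\subset C$ be a finite set and $y\in J_x:=\prod_{z\in x}J_z$. We write $\M(y)$ and $\Gamma(y)$ for the subspaces with jets $y$ along $x$, and $|y|=|x|$. In this section $\Sigma$ is as in Theorem \ref{main}.

\begin{defin}
A \emph{family} in $\Gamma(y)$ is a smooth equidimensional quasi-projective variety $X$, with a morphism $X\times C\to J$ over $C$ that defines a map $X\to\Gamma(y)$. It is \emph{$K$-transitive} if evaluation at any $K$ distinct points of $C\setminus x$ is a submersion on $X$. We define $X^\Sigma$ and $X(y')$ by pull-back.
\end{defin}

We first replace $\Gamma(y)$ by finite-dimensional manifolds. Regard $C$ as a real algebraic manifold. Embed $J$ over $C$ as a closed semialgebraic submanifold of some $C\times\R^a$, with a semialgebraic fibrewise tubular neighbourhood $\rho:\mathcal U\to J$. Embed $X$ as a closed semialgebraic submanifold of some $\R^b$. Extend the family to a semialgebraic $C^1$ family of maps $s_u:C\to\R^a$, $u\in\R^b$, all equal to $y$ on $x$.

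Let $X_\lambda$ be the set of pairs $(u,v)$ such that $v:C\to\R^a$ is a polynomial map of degree at most $\lambda$ vanishing on $x$, the sum $s_u+v$ is a section of $\mathcal U$, and $\rho(s_u+v)$ has degree $d$. This is an open semialgebraic subset of a vector space. We have maps $X\subset X_\lambda\subset X_{\lambda+1}\to\Gamma(y)$, and $X_\lambda$ is $K$-transitive for large $\lambda$.

Allowing all continuous $v$ would give a space homotopy equivalent to $\Gamma(y)$, compatibly with conditions on values and with avoiding $\Sigma$. By the Stone--Weierstrass theorem, a compact family of continuous $v$ is uniformly approximated by families of polynomials of bounded degree with the same values on a given finite set. Linear homotopies then show that
$$\varinjlim H_\bullet(X_\lambda)=H_\bullet(\Gamma(y)),$$
and likewise for $X_\lambda^\Sigma$, $X_\lambda(y')$ and $X_\lambda^\Sigma(y')$.

\begin{prop}\label{vass}
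Let $p\geq0$, let $X$ be a $(2p+4)$-transitive family in $\Gamma(y)$, and suppose that $y$ avoids $\Sigma$. Assume that $X(y')\to\Gamma(y\cup y')$ is $(p-k)$-connected whenever $y'$ consists of $k$ jets at distinct points of $C\setminus x$, with $1\leq k\leq p$. Then $X\to\Gamma(y)$ is $p$-connected if and only if $X^\Sigma\to\Gamma^\Sigma(y)$ is.
\end{prop}
\begin{proof}
It suffices to show that the map of pairs $(X,X^\Sigma)\to(\Gamma(y),\Gamma^\Sigma(y))$ is $(p+1)$-connected. Put $K=p+2$. Let $V$ stand for $X$, or for $X_\lambda$ with $\lambda$ large, and let $\Delta=V\setminus V^\Sigma$ be the discriminant. For $s\in V$, let $\operatorname{Sing}(s)\subset C\setminus x$ be the compact set where $s$ meets $\Sigma$. By transitivity, for $k\leq2K$ the locus $|\operatorname{Sing}(s)|\geq k$ has real codimension at least $4k-2k=2k$.

Embed $C$ semialgebraically in a Euclidean space so that any $2K$ distinct points are affinely independent. Let $\sigma$ be the space of pairs $(s,u)$ with $u$ in the convex hull of at most $K$ points of $\operatorname{Sing}(s)$. The projection $q:\sigma\to\Delta$ is proper, and the construction commutes with restriction from $X_\lambda$ to $X$.

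The fibre of $q$ is a simplex if $|\operatorname{Sing}(s)|\leq K$. It has real dimension $K-1$ if $K<|\operatorname{Sing}(s)|<2K$, and at most $3K-1$ in all cases. So the cone of $\F_\Delta\to Rq_*\F$ has no compactly supported cohomology above degree
$$\dim_\R V+\max\{-2(K+1)+K-1,\ -4K+3K-1\}=\dim_\R V-K-1.$$
Hence $H_i(V,V^\Sigma)=H_i(V;Rq_*\F)$ for $i\leq p+1$.

Filter $\sigma$ by the number $k$ of vertices. Let $J^{(k)}$ be the manifold of unordered $k$-tuples of jets at distinct points of $C\setminus x$. Let $\K_k$ be the sign local system on the locus of tuples contained in $\Sigma$, which has real codimension at least $4k$. The $k$-th stratum of $\sigma$ is a bundle of open $(k-1)$-simplices over the preimage of this locus under the submersion
$$\operatorname{ev}:V\times B(C\setminus x,k)\to J^{(k)}.$$
Its contribution to $H_i(V;Rq_*\F)$ is therefore
$$H_{i+3k-1}\big(V\times B(C\setminus x,k);\operatorname{ev}^*\K_k\big).$$
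By Lemma \ref{fibres}, the map from these groups for $X$ to their limit for $X_\lambda$ is bijective for $i+3k-1<(p-k)+4k$, and surjective in the case of equality. For $k>p$ no hypothesis is needed here. So the map is $(p+1)$-connected in the index $i$ on each stratum, and hence on $\sigma$.
\end{proof}

\begin{prop}\label{free}
Let $X$ be a family in $\Gamma$ such that $X\to J_x$ is a submersion. If $X^\Sigma(y)\to\Gamma^\Sigma(y)$ is $p$-connected for all $y\in J_x$ outside a closed subvariety of codimension greater than $p$, then $X^\Sigma\to\Gamma^\Sigma$ is $p$-connected.
\end{prop}
\begin{proof}
Apply Lemma \ref{fibres} to $X^\Sigma\to X_\lambda^\Sigma\to J_x$, once for the subvariety and once for its complement.
\end{proof}

\section{Application of the method}
We will apply Section 3 first to $\Sigma_D$ and then to an arbitrary $\Sigma$. For this we need to know that $\M$ is transitive outside a small subset, and we need the homology of $\M^D(y)$.

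\subsection{The equations}
Fix distinct points $z_1,\dots,z_d$, with local coordinates centred at them, and a set $x=\{x_1,\dots,x_k\}$ of $k\geq1$ other points. Put $A=(r+1)\sum x_l$. Choose a smoothly embedded graph $T$ avoiding the $z_i$, with complement an open disc, consisting of $2g$ loops at $x_1$ and one arc from $x_1$ to each other $x_l$.

Let $\LL=H^0(C,\mathcal O(\sum z_i))$, of dimension $d+1-g$. If $\phi\in\LL$ has the expansion $a/t+a_0+bt+\cdots$ at $z_i$, put $[\phi]_i=(a,b)\in\C^2$. With $\omega((a,b),(a',b'))=ab'-ba'$, the residue theorem for $\phi\,d\psi$ gives
\begin{equation}\label{res}
\sum_i\omega([\phi]_i,[\psi]_i)=0,\qquad\phi,\psi\in\LL .
\end{equation}
We view $\PP^1$ as the set of lines in $\C^2$, and call $\infty$ the line $a=0$. For $\ell\in(\PP^1)^d$ let $\LL_\ell=\{\phi\in\LL:[\phi]_i\in\ell_i\text{ for all }i\}$, and define
$$\tilde\X=\{(\ell,\alpha):\alpha\in\LL_\ell^n,\ d\alpha_1,\dots,d\alpha_n\text{ linearly independent}\}.$$
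Let $\X$ be the projective variety of pairs $(\ell,U)$, where $U\subset\LL_\ell/\C$ has dimension $n$. Taking spans gives a fibre bundle $\tilde\X\to\X$.

By Lemma \ref{poles} and \eqref{hor}, a curve in $\M^D$ with poles $z_i$ is the same as a value $\tau(x_1)$ together with a point of $\tilde\X$ such that $\alpha$ has a pole at every $z_i$ and $\int_\gamma\theta(\alpha)=0$ for all loops $\gamma$ of $T$. Its jets along $x$ are given by $\tau(x_1)$, by $\alpha|_A$, and by the integrals of $\theta(\alpha)$ over the arcs of $T$.

The $nd$ equations of $\tilde\X$ are dependent. Choose locally a generator $\epsilon_i$ of $\ell_i$ and a vector $\epsilon_i^*$ with $\omega(\epsilon_i,\epsilon_i^*)=1$. For $\alpha\in\LL^n$ write $[\alpha]_i=u_i\otimes\epsilon_i+v_i\otimes\epsilon_i^*$, with $u_i,v_i\in\C^n$. The equations are $v_i=0$, and \eqref{res} says that $\sum u_i\wedge v_i=0$. Near $\tilde\X$ the $u_i$ span $\C^n$, because a function without poles is constant. So $\tilde\X$ is the zero set of a section of a vector bundle of rank $nd-\binom n2$.

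This description is holomorphic in the $z_i$. By Kleiman's theorem \cite{Kle}, a general translate of any curve under $SO(2n+1,\C)$ lies in $\M^D$; this reduction to simple poles is also used in \cite{Fer12,AFL}. Counting the unknowns $z,\ell,\alpha,\tau(x_1)$ and the equations, we find that $\M$ has virtual dimension
\begin{equation}\label{vdim}
2d+n(d+1-g)+\tbinom n2-\left(nd-\tbinom n2\right)-2g\tbinom n2=2d+n^2(1-g).
\end{equation}

Let $Y_\rho$ be the variety of pairs consisting of a line in $\C^2$ and $\rho$ vectors on it. It is smooth of dimension $\rho+1$. For $I\subset\{1,\dots,d\}$ consider the map
$$\Psi_I(\ell,\alpha)=\Big(\alpha|_A,\ \big(\textstyle\int_\gamma\theta(\alpha)\big)_\gamma,\ (\ell_i,[\alpha]_i)_{i\in I}\Big)\in\mathcal O_A^n\times(\wedge^2\C^n)^{2g+k-1}\times Y_n^I$$
on $\tilde\X$, where $\gamma$ runs over the edges of $T$.

\begin{defin}
A point of $\tilde\X$ is \emph{$I$-regular} if the section defining $\tilde\X$ is transverse to zero at this point and $\Psi_I$ is a submersion there.
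\end{defin}

The next estimate is proved in Appendix A. It holds for all positions of the points $z_i$ and $x_l$.

\begin{prop}\label{bad}
Being $I$-regular depends only on the image in $\X$. The points of $\X$ that are not $I$-regular form a closed subvariety of dimension at most $3d/4+O(g+k+|I|)$.
\end{prop}

\begin{cor}\label{trans}
For every $K\geq1$ there is a closed subvariety of $\M$, of dimension at most $7d/4+O(g+K)$, whose complement $\M'$ is a $K$-transitive family of dimension \eqref{vdim}.
\end{cor}
\begin{proof}
Consider the pairs $(f,x)$, with $|x|=K$, such that $\M$ is not smooth of dimension \eqref{vdim} at $f$, or $\M\to J_x$ is not a submersion at $f$. They form a constructible set, invariant under the connected group $SO(2n+1,\C)$. The pairs with $f\in\M^D$ and $f(x)\subset N$ are therefore dense in it. Such a pair gives a point of $\X$ that is not $\emptyset$-regular. The poles and $x$ contribute $d+K$ parameters, and $f$ is determined by its point of $\X$ up to $O(1)$ more. Proposition \ref{bad} gives the bound, and we take the closure of the projection to $\M$.
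\end{proof}

\subsection{Curves with prescribed poles}
Let $y\in J_x$ consist of jets based in $N$ whose values $\alpha(x_l)$ affinely span $\C^n$. Every horizontal curve with jets $y$ is then full. Let $F$ be the set of curves in $\M^D(y)$ with poles $z_1,\dots,z_d$. By the count in Section 4.1, it has virtual dimension
$$e=d+n^2(1-g)-k\left(n(r+1)+\tbinom n2\right),$$
and this is its dimension at $\emptyset$-regular points.

\begin{prop}\label{lef}
If $d\gg g+k+m$, the map $F\to(\C^n\setminus0)^d$ given by the residues is $m$-connected.
\end{prop}
\begin{proof}
Put $\kappa=g+k+m$. We first compactify $F$. The data $y$ prescribe a jet $y_A\in\mathcal O_A^n$ of $\alpha$ and the value $\Theta_\gamma$ of each integral $\int_\gamma\theta(\alpha)$, with $\Theta_\gamma=0$ for loops. In $E=\C^n\oplus(\C^2)^d$ consider
$$L=\{(v,[\phi]_1,\dots,[\phi]_d):\phi\in\LL,\ \phi|_A=v\cdot y_A\}.$$
An element of $L$ determines $\phi$, and $\operatorname{codim}L\leq d+g-1+\deg A$. Since the values of $y$ span, the map $L\to\LL/\C$ is injective. For each edge, extend to $E$ the skew form on $L$ given by
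$$q_\gamma\big((v,\phi),(v',\phi')\big)=\int_\gamma(\phi'\,d\phi-\phi\,d\phi')-v^T\Theta_\gamma v'.$$
Call a subspace of $E$ \emph{admissible} if it lies in $L$ and is isotropic for all $q_\gamma$.

Let $G$ be the smooth projective variety of pairs $(\ell,U)$ with $U$ an $n$-plane in $W_\ell=\C^n\oplus\bigoplus\ell_i$. Let $X\subset G$ be the locus where $U$ is admissible. It maps injectively to $\X$. Let $j:G^\circ\to G$ be the open set where $U$ projects isomorphically to $\C^n$ and none of the $d$ coordinates $a_i$ vanishes identically on $U$. Viewing $U$ as a graph, we get
$$G^\circ=\big(\C\times(\C^n\setminus0)\big)^d,\qquad X\cap G^\circ=F.$$
It suffices to show that both maps
\begin{equation}\label{two}
H^i(G^\circ)=H^i(G;Rj_*\F)\to H^i(X;Rj_*\F|_X)\to H^i(F)
\end{equation}
are bijective for $i\leq m$. We write $\tilde G$, $\tilde X$, $\tilde G^\circ$ for the bundles of bases of $U$. Then $\tilde G$ is open in $(\C^n)^n\times Y_n^d$, and $\tilde G^\circ=GL_n\times(Y_n^\circ)^d$ for a dense open subset $Y_n^\circ\subset Y_n$.

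\medskip\noindent\emph{Step 1: a vanishing statement.}
Let $0\leq\rho\leq n$ and $|I|\leq m+1$, and fix a point of $(\C^n)^\rho\times Y_\rho^I$. A point of $Y_\rho^{d-|I|}$ completes it to some $\ell$ and $\rho$ vectors in $W_\ell$. Let $\Omega_\rho$ be the locus where the span of these vectors is not admissible, and $\Omega'_\rho\subset\Omega_\rho$ the open subset where they are independent. We claim that
\begin{equation}\label{van}
H^i_c(\Omega'_\rho)=0\quad\text{for }i<d-O(\kappa).
\end{equation}
For $\rho=0$ the set is empty. For $\rho\geq1$ the map $Y_\rho\to(\C^2)^\rho$ is proper and semismall, and so are its powers. Admissibility is given by at most $\rho d+O(\kappa)$ equations on the affine target. By (P1)--(P3) and proper base change, both $Y_\rho^{d-|I|}$ and the admissible locus have $H^i_c=0$ for
$$i<(\rho+1)(d-|I|)-\rho d-O(\kappa)=d-O(\kappa).$$
Hence the same holds for $\Omega_\rho$.

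Now stratify $\Omega_\rho\setminus\Omega'_\rho$ by the rank $\rho'<\rho$ of the vectors. Taking the space of linear relations among them maps each stratum to a Grassmannian. Each fibre is empty or of the form $\Omega'_{\rho'}$. By induction and the Leray spectral sequence, the strata satisfy the same vanishing. The exact sequence of compactly supported cohomology gives \eqref{van}.

\medskip\noindent\emph{Step 2: the first map in \eqref{two}.}
Let $q\leq m+1$. By the K\"unneth formula, the pull-back of $R^qj_*\F$ to $\tilde G$ is a sum of sheaves, each pulled back from $(\C^n)^n\times Y_n^I$ for some $I$ with $|I|\leq q$. Here we use that the zeroth direct image of $\F$ under $Y_n^\circ\to Y_n$ is constant. The fibres of $\tilde G\setminus\tilde X$ over $(\C^n)^n\times Y_n^I$ are the sets $\Omega'_n$. Thus \eqref{van} gives
$$H^i_c(\tilde G\setminus\tilde X;R^qj_*\F)=0\quad\text{for }i<d-O(\kappa).$$
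Passing to a principal $GL_n$-bundle raises the lowest non-vanishing degree of $H_c^\bullet$ by exactly $n^2$, so the same holds on $G\setminus X$. Therefore $H^i_c(G\setminus X;Rj_*\F)=0$ for $i\leq m+1$. Since $G$ is compact, the first map is bijective for $i\leq m$.

\medskip\noindent\emph{Step 3: the second map in \eqref{two}.}
The variety $\tilde X$ consists of an $n\times n$ matrix $v$ and a point $(\ell,\alpha)\in\tilde\X$ with
$$\alpha|_A=v\,y_A,\qquad\int_\gamma\theta(\alpha)=v\,\Theta_\gamma v^T .$$
So $\tilde X\to(\C^n)^n\times Y_n^I$ is a base change of $\Psi_I$. At an $I$-regular point it is a submersion, and $X$ is smooth of dimension $e$ there.

Put $m'=m+2+\binom n2$. Let $\mathcal B\subset X$ be the closed set of points that fail to be $I$-regular for some $|I|\leq m'$, or at which at least $m'$ of the $a_i$ vanish on $U$. Proposition \ref{bad} bounds the dimension of the first set. Outside it, the second set has codimension at least $m'$, by the submersions above. Hence $\dim\mathcal B\leq e-m'$.

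At a point of $X\setminus\mathcal B$, let $I=\{i:a_i|_U=0\}$. Near this point $\tilde G^\circ$ is the preimage of an open subset of $(\C^n)^n\times Y_n^I$, and both $\tilde G$ and $\tilde X$ are smooth over this space. Let $j':F\to X$ be the inclusion. By smooth base change,
$$Rj_*\F|_X\to Rj'_*\F$$
is an isomorphism outside $\mathcal B$.

We have $\dim G=(n+1)d$, and $X$ is locally defined by $n\operatorname{codim}L+(2g+k-1)\binom n2$ equations. The difference is at least $e-\binom n2$. By (P2), both complexes lie in ${}^pD^{\geq e-\binom n2}$. Their cone is supported on $\mathcal B$, so by (P3) it has no cohomology in degrees below $e-\binom n2-1-\dim\mathcal B$. This number is at least $m+1$, which finishes the proof.
\end{proof}

\subsection{Curves with simple poles}
We keep the assumption on $y$ from Section 4.2 and let the poles move.

\begin{prop}\label{simple}
If $d\gg g+k+m$, the map $\M^D(y)\to\Gamma^D(y)$ is $m$-connected.
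\end{prop}
\begin{proof}
Put $C^\circ=C\setminus x$. Let $\M''\subset\M^D(y)$ be the open set where $\M^D(y)$ is smooth of dimension $d+e$ and the map to $B(C^\circ,d)$ is a submersion. It contains the $\emptyset$-regular points, so its complement meets each fibre $F$ in dimension at most $3d/4+O(g+k)$. By Lemma \ref{remove}, removing this complement does not change homology in degrees at most $m$, either in the fibres or in the total space. Proposition \ref{lef} and Lemma \ref{fibres} now show that
$$\M^D(y)\to B(C^\circ,d;\Lambda)$$
is $m$-connected. By Lemma \ref{labels}, so is the map to $B(C^\circ,d;\mathcal D)$ that labels each pole by the jet of the curve.

In $J_z\setminus\Sigma_D$ the set $\mathcal D_z$ is a closed smooth divisor. Its normal line at a jet is identified with $T_zC$ by the derivative of that jet. Its complement is the space of jets based in $N$, which is contractible. Collapsing the complement of a fibrewise tubular neighbourhood that avoids $y$ therefore gives a fibrewise homotopy equivalence $J\setminus\Sigma_D\to\operatorname{Th}(\mathcal D)$. This identifies $\Gamma^D(y)$, up to weak equivalence, with the space of compactly supported sections of $\operatorname{Th}(\mathcal D)$ of degree $d$ over $C^\circ$.

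The jet section of a curve in $\M^D(y)$ meets $\mathcal D$ transversally at the poles, and its normal derivative there is the identification just used. On any compact family of curves, shrinking the tubular neighbourhood thus deforms the collapsed section to the scanning map of the labelled poles. Theorem \ref{scan} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Call a collection of jets $y$ \emph{spanning} if some translate of it under $SO(2n+1,\C)$ satisfies the assumption of Section 4.2. The translates that do so form a Zariski open set, so any collection containing a spanning one is spanning. The non-spanning collections form a closed subvariety of $J_x$ of codimension at least $|x|-n$. Indeed, in a chart they are contained in the locus where an $n\times(|x|-1)$ matrix has rank less than $n$.

Put $k_0=n+m+1$ and assume $d\gg g+m$. Let $\M'$ be given by Corollary \ref{trans} with $K=k_0+3m+4$. We prove by induction on $p=0,\dots,m$ that
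\begin{equation}\label{ind}
\M'(y)\to\Gamma(y)\text{ is $p$-connected for all spanning $y$ with }|y|\leq k_0+m-p.
\end{equation}
After translating $D$, we may assume that $y$ satisfies the assumption of Section 4.2. The space $\M^D(y)$ has virtual dimension $2d-O(g+m)$, while $\dim(\M\setminus\M')\leq7d/4+O(g+m)$. By Lemma \ref{remove} and Proposition \ref{simple}, the map $(\M')^D(y)\to\Gamma^D(y)$ is $m$-connected.

The family $\M'(y)$ is $(2m+4)$-transitive. If $y'$ consists of $k$ further jets, with $1\leq k\leq p$, then $y\cup y'$ is spanning and $|y\cup y'|\leq k_0+m-(p-k)$. So the hypothesis of Proposition \ref{vass} holds by induction; for $p=0$ it is empty. That proposition, applied to $\Sigma_D$, gives \eqref{ind}.

Now let $\Sigma$ be as in the theorem, and fix $x$ with $|x|=k_0$. Let $y\in J_x$ be spanning. If $y$ avoids $\Sigma$, then \eqref{ind} and Proposition \ref{vass} show that $(\M')^\Sigma(y)\to\Gamma^\Sigma(y)$ is $m$-connected. Otherwise both spaces are empty. By Proposition \ref{free}, the map $(\M')^\Sigma\to\Gamma^\Sigma$ is $m$-connected. By Lemma \ref{remove}, so is $\M^\Sigma\to\Gamma^\Sigma$.

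None of the constants depends on $\F$. Replacing $m$ by $m+2$, the relative homology of the jet map vanishes in degrees at most $m+2$ over every field. It then vanishes over $\Z$ in degrees at most $m+1$, which proves the theorem.\qed

\subsection{Proof of the corollaries}
The fibres of $J\to C\times Z$ are contractible, so $\Gamma\simeq\Map_d(C,Z)$. Taking $\Sigma=\emptyset$ gives Corollary \ref{segal}.

For Corollary \ref{imm}, take $r=1$ and let $\Sigma$ be the zero section of $J=\operatorname{Hom}(TC,\mathcal H)$, which has codimension $n$. Then $\M^\Sigma=\mathcal I_d$. Up to homotopy, $\Gamma^\Sigma$ is fibred over the connected space $\Map_d(C,Z)$, and the fibre is the space of sections of an $S^{2n-1}$-bundle over $C$. This fibre is non-empty and connected.

Let $n=2$. Then the fibre has $H_1=\Z$, and there is an exact sequence
$$H_2(\Map_d(C,\PP^3);\Z)\to\Z\to H_1(\Gamma^\Sigma;\Z)\to H_1(\Map_d(C,\PP^3);\Z)\to0.$$
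The first map is evaluation of the integral over $C$ of the Euler class $c_2(\mathcal H\otimes K_C)$.

In degrees at most two, $\Map_d(C,\PP^3)$ has the homology of $\Map_d(C,\PP^\infty)\simeq(S^1)^{2g}\times\PP^\infty$. Let $h$ generate $H^2(\PP^\infty;\Z)$, and let $\vartheta\in H^2((S^1)^{2g};\Z)$ be the class of the intersection form. It is primitive for $g\geq1$ and zero for $g=0$. The pull-back $u$ of the hyperplane class by the evaluation map satisfies $\int_Cu^2=2dh-2\vartheta$. Since $c(\mathcal H)=(1+u)^4/(1+2u)=1+2u+2u^2$, we get
$$\int_Cc_2(\mathcal H\otimes K_C)=\int_C(2u^2+2uK_C)=4(d+g-1)h-4\vartheta .$$
The divisibility of this class is $4d-4$ for $g=0$ and $4$ for $g\geq1$, which gives the formula.\qed

\appendix
\section{Non-regular solutions}
We prove Proposition \ref{bad}, keeping the notation of Section 4.1. To a non-regular point we attach a differential of higher order on $C$. A specialization argument of bend-and-break type shows that, in a large family of non-regular points, this differential would acquire too many zeros.

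\subsection{Symmetric tensors}
Let
$$S=\sum_{\mu=1}^q(\zeta_\mu\otimes\eta_\mu+\eta_\mu\otimes\zeta_\mu)\neq0,$$
where the $\zeta_\mu,\eta_\mu$ are meromorphic $1$-forms on a connected open subset of $C$. In a local coordinate we write it as a function $S(t,s)$. By symmetry, it vanishes along the diagonal to an even order $2j$.

The functions $S(t,\cdot)$ lie in a fixed space of dimension at most $2q$. At a point where the Wronskian of this space is non-zero, its non-zero elements vanish to order less than $2q$. Hence $j<q$. The coefficient $R$ of $(t-s)^{2j}$ is a non-zero meromorphic section of $K_C^{2j+2}$, which we call the \emph{leading term} of $S$.

Suppose that, at $t=0$, all the forms lie in $(\C\epsilon+t\,\C\{t\})\,dt$, where $\epsilon(t)=b-a/t^2$ and $(a,b)\neq0$. This holds at $z_i$ for the forms $d\phi$ with $[\phi]_i\in\C(a,b)$. Then
\begin{equation}\label{exp}
S(t,s)=\sigma_0\,\epsilon(t)\epsilon(s)+\sum_{p\geq1}\sigma_p\big(\epsilon(t)s^p+t^p\epsilon(s)\big)+ts\,S_1(t,s),
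\end{equation}
with $S_1$ holomorphic.

\begin{lem}\label{local}
In this situation assume that $j\geq1$. Then $R$ is holomorphic at $0$. If $a\neq0$ then $\sigma_{2j}=0$, and if $a=0$ then $R(0)=b\,\sigma_{2j}$.
\end{lem}
\begin{proof}
If $a=0$, then $S$ is holomorphic and the claim follows by setting $t=0$.

Let $a\neq0$, and consider the lowest homogeneous part of $S$, of degree $p$. It also vanishes to order at least $2j$ on the diagonal. Neither variable occurs in it with exponent $-1$. Neither occurs with exponent $0$, since by \eqref{exp} such a monomial is accompanied by one of lower degree. So all exponents lie in $\{-2,1,2,3,\dots\}$, and there are at most $\max(p-1,0)+2$ monomials.

By the Vandermonde determinant, a Laurent polynomial with $l$ non-zero terms vanishes at $1$ to order less than $l$. Hence $2j\leq\max(p,1)$, that is $p\geq2j$. It follows that $R$ is holomorphic. It also follows that the coefficient $-a\sigma_{2j}$ of $t^{-2}s^{2j}$ is zero.
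\end{proof}

\begin{lem}\label{corank}
Every fibre of $\X\to(\PP^1)^d$ has dimension at most $d/4+O(g+1)$.
\end{lem}
\begin{proof}
Let $\rho=\dim\LL_\ell/\C$, so that the fibre has dimension at most $n\rho$. Put $q=16n$; we may assume $\rho\geq q$. Fix independent forms $\zeta_1,\dots,\zeta_q\in d\LL_\ell$ and let the $\eta_\mu$ vary in $d\LL_\ell$. The resulting tensors $S$ form a vector space of dimension $q\rho-\binom q2$.

Filter this space by $j$. By Lemma \ref{local}, leading terms embed the graded pieces in $H^0(K_C^2(4\sum z_i))$ for $j=0$, and in $H^0(K_C^{2j+2})$ for $1\leq j<q$. Thus $q\rho\leq4d+O(g+1)$.
\end{proof}

\subsection{The tensor attached to a relation}
Let $(\ell,\alpha)\in\tilde\X$. It is $I$-regular exactly when the linear relations among the differentials of the $nd$ equations $v_i=0$ and of the components of $\Psi_I$ form a space of dimension $\binom n2$.

Under a variation $h\in\LL^n$ of $\alpha$, the form $\theta(\alpha)_{\mu\nu}$ varies by $2(h_\nu\,d\alpha_\mu-h_\mu\,d\alpha_\nu)$ plus an exact form. The integrals of the exact form over the edges depend only on $h|_A$. So a relation amounts to vectors $\xi_{i\mu}\in\C^2$, a linear form $\beta$ on $\mathcal O_A^n$ and skew matrices $Q_\gamma$, such that
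\begin{gather}
\sum_{i,\mu}\omega([h_\mu]_i,\xi_{i\mu})+\beta(h|_A)+\sum_\gamma\int_\gamma h\cdot Q_\gamma\,d\alpha=0\qquad(h\in\LL^n),\label{rel1}\\
\xi_{i\mu}\in\ell_i,\qquad\sum_\mu[\alpha_\mu]_i\otimes\xi_{i\mu}=0\qquad(i\notin I).\label{rel2}
\end{gather}
The last equation is the coefficient of $d\ell_i$. For $i\in I$, the coefficient of $d\ell_i$ is determined by the other data.

We call a relation \emph{trivial} if $\beta=0$, all $Q_\gamma=0$, and $\xi_i=Q[\alpha]_i$ for one skew matrix $Q$. The trivial relations form a space of dimension $\binom n2$, so the point is $I$-regular if and only if there are no others.

These conditions are algebraic, involve $\alpha$ only through $d\alpha$, and are $GL_n$-equivariant. Hence the non-trivial relations, modulo trivial ones and scalars, form a closed subvariety $\mathcal Y$ of a projective bundle over $\X$. Its image is the non-regular locus, which is therefore well defined and closed.

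Given a relation, write $\xi_{i\mu}=(a'_{i\mu},b'_{i\mu})$. We construct a $\C^n$-valued meromorphic $1$-form $\eta$ on $C\setminus T$, with poles only at the $z_i$, such that
\begin{equation}\label{eta}
\eta_\mu=\big(b'_{i\mu}-a'_{i\mu}/t^2+O(t)\big)\,dt\quad\text{at }z_i.
\end{equation}
Consider the distribution on smooth $\C^n$-valued functions
$$h\mapsto\beta(h|_A)+\sum_\gamma\int_\gamma h\cdot Q_\gamma\,d\alpha-\sum_ia'_i\cdot\partial_th(z_i),$$
where $h|_A$ is formed with holomorphic derivatives. By \eqref{rel1} it kills constants. So, up to a normalizing factor, it equals $\bar\partial\eta$ for a current $\eta$ of type $(1,0)$, which is unique up to holomorphic forms. This $\eta$ satisfies \eqref{eta} with some $b''_i$ in place of $b'_i$.

Apply the residue theorem to $h\cdot\eta$ for $h\in\LL^n$, and subtract \eqref{rel1}. We find that $(b''_i-b'_i)_i$ annihilates the residues of every $h\in\LL^n$. By Serre duality it is the vector of values of a holomorphic form, unique since $d>2g-2$. Subtracting this form gives \eqref{eta}. The resulting $\eta$ depends polynomially on $\alpha$ and on the relation. Define
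$$S=\sum_\mu(d\alpha_\mu\otimes\eta_\mu+\eta_\mu\otimes d\alpha_\mu).$$

\begin{lem}\label{tensor}
The tensor $S$ is zero if and only if the relation is trivial. If it is not zero, its leading term $R$ extends meromorphically to $C$. The poles of $R$ outside $\{z_i:i\notin I\}$ have total order $O(k+|I|)$.
\end{lem}
\begin{proof}
A trivial relation gives $\eta=Q\,d\alpha$ and $S=0$. Conversely, if $S=0$, the independence of the $d\alpha_\mu$ gives $\eta=Q\,d\alpha$ on the disc $C\setminus T$, with $Q$ constant and skew. The jump of $\eta$ across $\gamma$ is a non-zero multiple of $Q_\gamma\,d\alpha$, so $Q_\gamma=0$. Then $\beta=0$, since $\eta$ has no poles on $x$, and $\xi_i=Q[\alpha]_i$ by \eqref{eta}.

Near a point of $T$, the singular part of $\eta$ consists of poles bounded by $A$ and of Cauchy integrals of the forms $Q_\gamma\,d\alpha$. Up to a holomorphic function,
$$\int_\gamma\frac{Q_\gamma\alpha'(u)\,du}{t-u}=Q_\gamma\alpha'(t)\int_\gamma\frac{du}{t-u}.$$
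So $\eta=\eta_0+Q(t)\,d\alpha$, where $\eta_0$ is meromorphic with poles bounded by $A$. The matrix $Q(t)$ is skew, and $dQ$ is meromorphic with at most simple poles, located at the vertices. The second term contributes
$$\alpha'(t)\cdot\big(Q(s)-Q(t)\big)\alpha'(s)$$
to $S$. The derivatives of this expression along the diagonal involve only derivatives of $Q$. Since $j<n$, it follows that $R$ is holomorphic along the open edges and has poles of order $O(1)$ at the vertices. At a point $z_i$ its pole has order at most $4+2j$.
\end{proof}

\subsection{Proof of Proposition \ref{bad}}
Put $\kappa=g+k+|I|$. Let $\mathcal Y_0$ be an irreducible component of $\mathcal Y$, and let $e$ be the dimension of its image under $(\ell_i)_{i\notin I}$. By Lemma \ref{corank} it suffices to prove that
$$e\leq d/2+O(\kappa).$$
Since $\mathcal Y_0$ is projective, it surjects onto a product of $e$ of the factors $\PP^1$ indexed by $i\notin I$. Number these factors $1,\dots,e$. For $p=1,\dots,e$, choose inductively an irreducible component $\mathcal Y_p$ of $\mathcal Y_{p-1}\cap\{\ell_p=\infty\}$ that surjects onto the product of the factors $p+1,\dots,e$.

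Let $2j_p$ be the order of vanishing of $S$ along the diagonal, at a general point of $\mathcal Y_p$. Then
$$0\leq j_0\leq j_1\leq\dots\leq j_e<n.$$
For $i\notin I$, equations \eqref{rel2} and \eqref{eta} show that $S$ has an expansion \eqref{exp} at $z_i$, with $(a,b)$ a generator of $\ell_i$ and with $\sigma_0=0$. After local choices of generators, the coefficients of this expansion vary continuously on $\mathcal Y$.

Suppose first that $j_p=0$. At a general point of $\mathcal Y_p$, the leading term $R=S(t,t)\,dt^2$ is a non-zero quadratic differential. Since $\sigma_0=0$, it has at most simple poles at the $z_i$ with $i\notin I$. It vanishes at $z_1,\dots,z_p$, because $a=0$ there. Counting zeros and poles with Lemma \ref{tensor}, we get $p\leq d-p+O(\kappa)$. Hence $p\leq d/2+O(\kappa)$.

Suppose next that $j_p=\dots=j_{p'}=j\geq1$, and let $p<i\leq p'$. At a general point of $\mathcal Y_{i-1}$ we have $\ell_i\neq\infty$, so the coefficient $\sigma_{2j}$ at $z_i$ vanishes by Lemma \ref{local}. By continuity it vanishes on all of $\mathcal Y_{i-1}$, and in particular on $\mathcal Y_{p'}$. There $\ell_i=\infty$, so Lemma \ref{local} shows that, at a general point of $\mathcal Y_{p'}$, the leading term $R$ vanishes at $z_i$. By Lemmas \ref{local} and \ref{tensor}, $R$ is a non-zero meromorphic section of $K_C^{2j+2}$ with poles of total order $O(\kappa)$. It therefore has $O(\kappa)$ zeros, and $p'-p=O(\kappa)$.

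Thus the value $0$ occurs at most $d/2+O(\kappa)$ times in the sequence $j_0,\dots,j_e$, and each of the other $n-1$ values occurs $O(\kappa)$ times. This gives the bound on $e$.\qed

\end{document}
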